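\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{H\hspace{-3pt}}
\setlist[enumerate]{wide,labelindent=0pt,label=(\alph*)}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\JF}{\mathrm{J}F}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Haus}{\mathcal{H}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sZ}{\mathsf{Z}}

\title{A short proof of quantitative Laplace-type convergence\\
for norm-like potentials, with two applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
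\maketitle

\begin{abstract}
As $\eps\to0$, the probability measure with density proportional to
$\Psi(x)\exp[-\|F(x)\|^k/\eps]$ concentrates on the zeros of $F:\R^d\to\R^p$.
De Bortoli and Desolneux showed that, if the generalized Jacobian of $F$ is
non-zero at these points, the convergence has rate $\eps^{1/k}$ on Lipschitz
test functions. We give a short proof of their theorem, for all $d$, $p$ and
$k$, using only multivariable calculus. In suitable local coordinates, one
exact formula describes the unnormalized measure for every $\eps\geq0$, and the
rate follows by subtraction. The proof needs no coarea formula, flow, tubular
neighborhood or smoothing. It also applies when $F$ grows sub-polynomially, and
when $F$ merely has a Lipschitz derivative.
\end{abstract}

\section{Introduction}

Gibbs measures at low temperature appear in simulated annealing, in Bayesian
inference with small noise and in maximum entropy models. We consider those
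with density proportional to $\Psi\exp[-\|F\|^k/\eps]$, where $F:\R^d\to\R^p$
and $\Psi$ is a weight. De Bortoli and Desolneux \cite{DD} call the potentials
$\|F\|^k$ \emph{norm-like}. Their main theorem identifies the limit as
$\eps\to0$ and bounds the error on Lipschitz test functions by a multiple of
$\eps^{1/k}$. This paper gives a simpler proof of that theorem.

The proof in \cite{DD} consists of two separate analyses. For $d\geq p$, the
coarea formula reduces the problem to comparing integrals over the level sets
$F^{-1}(t)$ and $F^{-1}(0)$. One level set is carried to the other by a
composition of $p$ flows, whose first and second derivatives are then
estimated. For $d\leq p$, the Morse lemma is used. Both analyses give the rate
for $\mathrm{C}^1$ test functions, and a smoothing lemma extends it to
Lipschitz ones. Altogether this takes Section~4.1, most of Appendix~A and
Appendix~C of \cite{DD}.

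Another route goes back to Hwang \cite{Hwang}, who proved weak convergence by
applying Laplace's method on the fibers of a tubular neighborhood of the
minimizers. Hasenpflug, Rudolf and Sprungk \cite{HRS} derive Wasserstein rates
in this way, using Weyl's tube formula, a parametric Laplace expansion and
couplings. They allow general potentials, but require a smooth weight and a
positive definite Hessian in the normal directions. In the present setting this
forces $k=2$. Bras and Pag\`es \cite{BP} obtain rates for finitely many
non-degenerate minimizers. Related statements of weak convergence towards a
measure on a level set can be found in \cite{LHM,Xu}.

We never integrate over a level set other than $F^{-1}(0)$, and we never expand
the exponent. We first localize the integrand, and then choose coordinates
$(u,t)$ in which $\|F\|$ is exactly $\|t\|$. Each localized integral, suitably
scaled, becomes
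\begin{equation}\label{eq:idea}
  \iint g(u,\eps^{1/k}s)\dd\gamma(s)\dd u ,
\end{equation}
where $\gamma$ is a fixed probability measure and $g$ is a compactly supported
function that does not depend on $\eps$. At $\eps=0$, the same expression is
the integral against the limiting measure. If $g$ is continuous we get
convergence, and if $g$ is Lipschitz we get the rate $\eps^{1/k}$.

The ingredients are classical. Taking the components of a submersion as
coordinates is the usual way to define Gelfand--Leray forms and to pull back
distributions, see \cite{AGV} and \cite[Section~6.1]{Hormander}. For $d\leq p$
we construct Morse coordinates for $\|F\|^2$ by hand, starting from Hadamard's
lemma as in \cite[Section~2]{Milnor}. The use of Morse coordinates in this
case, and the idea that the rate comes from Lipschitz dependence on $t$, are
already in \cite{DD}. What we add is the following.
\begin{enumerate}[label=(\roman*)]
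\item We show that \eqref{eq:idea} and a tail bound yield the main theorem of
  \cite{DD} and its weighted version, with the same uniformity in the test
  function. One estimate covers all $d$, $p$ and $k$.
\item We use this proof to answer two points raised in \cite{DD}. The rate is
  unchanged under sub-polynomial growth of $F$, and a Lipschitz derivative is
  enough regularity.
\end{enumerate}

Section~\ref{sec:limit} states the theorems, Section~\ref{sec:applications}
presents the two applications and Section~\ref{sec:proofs} contains the proofs.
The textbook facts that we use are stated in Appendix~\ref{sec:basics}.

\section*{Notation}

Fix positive integers $d,p,k$ and a map $F:\R^d\to\R^p$. We write
\[
  r=\min(d,p),\qquad n=d-r,\qquad \sZ=F^{-1}(0).
\]
The Euclidean norm is $\|\cdot\|$ and the Jacobian matrix of $F$ is $\D F$. The
generalized Jacobian $\JF$ equals $\det(\D F\,\D F^\top)^{1/2}$ if $d\geq p$
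and $\det(\D F^\top\D F)^{1/2}$ if $d\leq p$. Thus $\JF(x)\neq0$ means that
$\D F(x)$ has rank $r$. The Hausdorff measure $\Haus^n$ is normalized to agree
with the Lebesgue measure on $\R^n$. When $n=0$ it is the counting measure, and
$\R^0$ is a single point of mass one. We abbreviate $\int f\dd\mu$ as $\mu[f]$,
and $\mathbf{W}_1$ stands for the Wasserstein distance of order $1$.

Given a bounded open set $\sU$ and $f\in\mathrm{C}(\R^d,\R)$, let
$M_{0,f}=\sup_{\sU}|f|$, let $M_{1,f}$ be the Lipschitz constant of $f$ on
$\sU$, and put $\|f\|_{\sU}=M_{0,f}+M_{1,f}$. For functions that are Lipschitz
on $\sU$ we have $\|fg\|_{\sU}\leq\|f\|_{\sU}\|g\|_{\sU}$.

\section{Limit theorems}\label{sec:limit}

For $\Psi:\R^d\to\R_+$ and $\eps>0$, define probability measures by
\begin{equation}\label{eq:pi}
  \pi_\eps^\Psi[\varphi]
  =\frac{\int_{\R^d}\varphi\Psi\exp[-\|F\|^k/\eps]\dd x}
        {\int_{\R^d}\Psi\exp[-\|F\|^k/\eps]\dd x},
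  \qquad
  \pi_0^\Psi[\varphi]
  =\frac{\int_{\sZ}\varphi\Psi\,(\JF)^{-1}\dd\Haus^n}
        {\int_{\sZ}\Psi\,(\JF)^{-1}\dd\Haus^n}.
\end{equation}
They are well-defined when the denominators are finite and positive. We omit
the superscript if $\Psi=1$. The following two assumptions are those of
\cite{DD}.

\begin{assumption}
  $F\in\mathrm{C}^\infty(\R^d,\R^p)$, $F(0)=0$ and $\JF$ does not vanish on
  $\sZ$. For some $\mathtt{m},\alpha>0$ and $R\geq0$, we have
  $\|F(x)\|\geq\mathtt{m}\|x\|^\alpha$ whenever $\|x\|\geq R$.
\end{assumption}

\begin{assumption}
  $\Psi\in\mathrm{C}(\R^d,\R_+)$ is positive on $\sZ$, and
  $\Psi(x)\leq C_\Psi\exp[C_\Psi\|x\|^{\alpha k}]$ on $\R^d$ for some
  $C_\Psi>0$.
\end{assumption}

The next statement is \cite[Theorem~3]{DD}. Its case $\Psi=1$ is
\cite[Theorem~1]{DD}.

\begin{theorem}\label{thm:main}
  Under \textup{\textbf{H1}} and \textup{\textbf{H2}}, the measure
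  $\pi_\eps^\Psi$ is well-defined for $0\leq\eps<\mathtt{m}^k/C_\Psi$, and for
  all $\eps\geq0$ if $\Psi$ is bounded. Every $\varphi\in\mathrm{C}(\R^d,\R)$
  such that
  \begin{equation}\label{eq:growth}
    |\varphi(x)|\leq C_\varphi\exp[C_\varphi\|x\|^{\alpha k}],\qquad x\in\R^d,
  \end{equation}
  for some $C_\varphi\geq0$ satisfies
  $\lim_{\eps\to0}\pi_\eps^\Psi[\varphi]=\pi_0^\Psi[\varphi]$.

  Suppose further that $\Psi$ is Lipschitz on a bounded open set
  $\sU\supset\sZ$. Then there are continuous functions
  $A,\bar\eps:\R_+\to(0,+\infty)$, respectively non-decreasing and
  non-increasing, with the following property. For every $\varphi$ as above
  that is Lipschitz on $\sU$, and every $\eps\in(0,\bar\eps(C_\varphi))$,
  \begin{equation}\label{eq:main}
    |\pi_\eps^\Psi[\varphi]-\pi_0^\Psi[\varphi]|
    \leq A(C_\varphi)(1+M_{0,\varphi}+M_{1,\varphi})\,\eps^{1/k}.
  \end{equation}
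\end{theorem}

\begin{proof}
  See Section~\ref{sec:proof-main}. We construct the coordinates in
  Lemma~\ref{lem:chart}, estimate unnormalized integrals in
  Proposition~\ref{prop:integral}, and then take the quotient in
  \eqref{eq:pi}.
\end{proof}

Two comments relate this to the original.
\begin{enumerate}
\item In \cite[Theorem~3]{DD}, $\pi_\eps^\Psi$ is said to be well-defined for
  all $\eps\geq0$, even for unbounded $\Psi$. That clause needs the restriction
  made above. Indeed, take $d=p=1$, $k=2$, $F(x)=x$ and $\Psi(x)=\exp[x^2]$.
  Both assumptions hold with $\mathtt{m}=\alpha=C_\Psi=1$, yet the denominator
  is infinite for $\eps\geq1$. The convergence statements are not affected.
\item The longest steps of \cite{DD} have no counterpart here. Flows and their
  derivative bounds are not needed, because moving from one level to another
  is a translation in our coordinates. Fubini's theorem takes the place of the
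  coarea formula and of the rectifiability lemmas. Smoothing is not needed,
  because the test function is never differentiated.
\end{enumerate}

As in \cite[Corollaries~2 and~4]{DD}, a Wasserstein bound follows by duality.

\begin{corollary}\label{cor:wass}
  Assume \textup{\textbf{H1}} and \textup{\textbf{H2}}, with $\Psi$ Lipschitz
  on a bounded open set $\sU\supset\sZ$. Then
  $\mathbf{W}_1(\pi_\eps^\Psi,\pi_0^\Psi)=O(\eps^{1/k})$ as $\eps\to0$.
\end{corollary}

\begin{proof}
  A $1$-Lipschitz function $\varphi$ with $\varphi(0)=0$ satisfies
  $|\varphi(x)|\leq\|x\|$. Hence $M_{0,\varphi}\leq\sup_{x\in\sU}\|x\|$, and
  \eqref{eq:growth} holds with
  $C_\varphi=1+\sup_{\tau\geq0}\tau\exp[-\tau^{\alpha k}]$. Take the supremum
  of \eqref{eq:main} over these functions and use
  Appendix~\ref{sec:basics}(e).
\end{proof}

\section{Applications}\label{sec:applications}

We now apply the method under weaker assumptions. The proof of
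Theorem~\ref{thm:main} does not depend on this section.

\subsection{Sub-polynomial growth}

It is left open in \cite[Section~2]{DD} whether slower growth of $F$ changes
the rate. It does not, provided the integrals converge at some temperature. For
$k=2$, conditions of this type already appear in \cite{HRS}.

\begin{proposition}\label{prop:growth}
  Assume \textup{\textbf{H1}} with the growth condition replaced by
  $\liminf_{\|x\|\to\infty}\|F(x)\|>0$. Let
  $\varphi,\Psi\in\mathrm{C}(\R^d,\R)$ be Lipschitz on a bounded open set
  $\sU\supset\sZ$, with $\Psi\geq0$ on $\R^d$ and $\Psi>0$ on $\sZ$. Suppose
  that, for some $\eta>0$,
  \begin{equation}\label{eq:S}
    S=\int_{\R^d}(1+|\varphi|)\Psi\exp[-\|F\|^k/\eta]\dd x<+\infty .
  \end{equation}
  Then there are $A_1,\eps_1>0$, depending only on $F,k,\sU,\Psi$, such that
  for $0<\eps\leq\min(\eps_1,\eta/2)$,
  \[
    |\pi_\eps^\Psi[\varphi]-\pi_0^\Psi[\varphi]|
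    \leq A_1(1+S)(1+\|\varphi\|_{\sU})\,\eps^{1/k}.
  \]
\end{proposition}

\begin{proof}
  See Section~\ref{sec:proof-app}.
\end{proof}

\subsection{Maps with a Lipschitz derivative}

In \cite[Section~4.1.1]{DD} it is observed that $F\in\mathrm{C}^3$ suffices,
and suggested that at least a Lipschitz derivative is needed. On the H\"older
scale, this is the exact threshold for the rate $\eps^{1/k}$.

\begin{proposition}\label{prop:regularity}
  Theorem~\ref{thm:main}, Corollary~\ref{cor:wass} and
  Proposition~\ref{prop:growth} remain true if, instead of being smooth, $F$ is
  continuous on $\R^d$ and has a Lipschitz derivative near $\sZ$. For each
  $\beta\in(0,1)$, the rate $\eps^{1/k}$ can fail if the derivative is only
  $\beta$-H\"older.
\end{proposition}

\begin{proof}
  See Section~\ref{sec:proof-app}.
\end{proof}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof-main}

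Assume \textbf{H1}, so that $\sZ$ is compact and non-empty, and fix a bounded
open set $\sU\supset\sZ$. Let $C_1=\int_{\R^r}\exp[-\|s\|^k]\dd s$, and let
$\gamma$ be the probability measure on $\R^r$ with density
$C_1^{-1}\exp[-\|s\|^k]$. Set
\[
  \I_\eps(f)=\frac{1}{C_1\eps^{r/k}}\int_{\R^d}f\exp[-\|F\|^k/\eps]\dd x
  \quad(\eps>0),
  \qquad
  \I_0(f)=\int_{\sZ}f\,(\JF)^{-1}\dd\Haus^n .
\]
Then \eqref{eq:pi} reads
$\pi_\eps^\Psi[\varphi]=\I_\eps(\varphi\Psi)/\I_\eps(\Psi)$ for $\eps\geq0$.

\subsubsection{Local coordinates}

\begin{lemma}\label{lem:chart}
  Each $a\in\sZ$ has an open neighborhood $\sW\subset\sU$ which is the image of
  a cube $\sQ=(-\rho,\rho)^n\times(-\rho,\rho)^r$ under a smooth Lipschitz
  diffeomorphism $\Phi$ such that
  \begin{equation}\label{eq:norm}
    \|F(\Phi(u,t))\|=\|t\|,\qquad (u,t)\in\sQ ,
  \end{equation}
  and, for every continuous $f$ with compact support in $\sW$,
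  \begin{equation}\label{eq:zero}
    \I_0(f)=\int_{(-\rho,\rho)^n}f(\Phi(u,0))\,|\det\D\Phi(u,0)|\dd u .
  \end{equation}
\end{lemma}

\begin{proof}
  After a translation, $a=0$. We first define a smooth map $G$ near $0$, with
  values in $\R^d$.

  If $d>p$, permute the coordinates so that $x=(u,v)\in\R^n\times\R^p$ with
  $\D_vF(0)$ invertible. Put $G(u,v)=(u,F(u,v))$, so that
  $\det\D G=\det\D_vF$.

  If $d\leq p$, write $F(x)=P(x)x$ with $P(x)=\int_0^1\D F(\tau x)\dd\tau$. The
  columns of $P(0)=\D F(0)$ are independent. Near $0$, the Gram--Schmidt
  process therefore gives $P=OT$, where $O^\top O=\Id$ and $T$ is a smooth
  $d\times d$ matrix. Put $G(x)=T(x)x$. Then $\|G\|=\|F\|$ and
  $|\det\D G(0)|=|\det T(0)|=\JF(0)$.

  In both cases $G(0)=0$, $\D G(0)$ is invertible, and the last $r$ components
  of $G$ form a vector of norm $\|F\|$. Let $\Phi$ be the local inverse of $G$.
  Restrict it to a cube $\sQ$ so small that $\D\Phi$ is bounded on $\sQ$ and
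  $\sW=\Phi(\sQ)\subset\sU$. Then $\Phi$ is Lipschitz and \eqref{eq:norm}
  holds. In particular, $\sZ\cap\sW$ consists of the points $\Phi(u,0)$.

  It remains to check \eqref{eq:zero}. If $d\leq p$, both sides equal
  $f(0)/\JF(0)$. If $d>p$, write $\Phi(u,0)=(u,h(u))$, so that $\sZ\cap\sW$ is
  the graph of $h$. Differentiating $F(u,h(u))=0$ gives the block form
  $\D F=\D_vF\,[\,-\D h\ \ \Id\,]$ on this graph. Hence
  \[
    \JF=|\det\D_vF|\,\det(\Id+\D h\,\D h^\top)^{1/2}
       =|\det\D\Phi(u,0)|^{-1}\det(\Id+\D h^\top\D h)^{1/2},
  \]
  since $\D h\,\D h^\top$ and $\D h^\top\D h$ have the same non-zero
  eigenvalues, with multiplicity. The last factor is the area element of the
  graph, see Appendix~\ref{sec:basics}(c). This proves \eqref{eq:zero}.
\end{proof}

\subsubsection{Unnormalized integrals}

For $\eta>0$, let $N_\eta(f)=\int_{\R^d}|f|\exp[-\|F\|^k/\eta]\dd x$.

\begin{proposition}\label{prop:integral}
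  We have $0<\I_0(1)<+\infty$. If $f\in\mathrm{C}(\R^d,\R)$ and
  $N_\eta(f)<+\infty$ for some $\eta>0$, then $\I_\eps(f)\to\I_0(f)$ as
  $\eps\to0$. If $f$ is also Lipschitz on $\sU$, then for $0<\eps\leq\eta/2$,
  \begin{equation}\label{eq:integral}
    |\I_\eps(f)-\I_0(f)|\leq K\,(\|f\|_{\sU}+N_\eta(f))\,\eps^{1/k},
  \end{equation}
  where $K>0$ depends only on $F$, $k$ and $\sU$.
\end{proposition}

\begin{proof}
  Cover $\sZ$ by finitely many sets $\sW_1,\dots,\sW_\ell$ from
  Lemma~\ref{lem:chart}. Take a smooth partition of unity
  $1=\chi_0+\dots+\chi_\ell$ on $\R^d$, where $\chi_0$ vanishes near $\sZ$ and
  $\chi_j$ has compact support in $\sW_j$ for $j\geq1$. By linearity, we may
  treat each $\chi_jf$ separately.
  \begin{enumerate}
  \item \emph{The term $j=0$.} Here $\I_0(\chi_0f)=0$. The support of $\chi_0$
    is closed and disjoint from $\sZ$, and $\|F\|$ is bounded away from zero at
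    infinity. So $\|F\|^k\geq2b$ on this support, for some $b>0$. For
    $\eps\leq\eta/2$ we get $\|F\|^k/\eps\geq b/\eps+\|F\|^k/\eta$ there, and
    thus
    \[
      |\I_\eps(\chi_0f)|\leq C_1^{-1}\eps^{-r/k}\exp[-b/\eps]\,N_\eta(f)
      \leq K_0N_\eta(f)\,\eps^{1/k},
    \]
    with $K_0=C_1^{-1}\sup_{\tau>0}\tau^{(r+1)/k}\exp[-b\tau]<+\infty$.

  \item \emph{The terms $j\geq1$.} Let $\Phi:\sQ\to\sW_j$ be given by
    Lemma~\ref{lem:chart}. Define
    \[
      w=(\chi_j\circ\Phi)\,|\det\D\Phi|,\qquad g=(f\circ\Phi)\,w
    \]
    on $\sQ$, and extend both by zero. They have compact support in $\sQ$, the
    function $w$ is smooth and $g$ is continuous. For every $\eps\geq0$,
    \begin{equation}\label{eq:key}
      \I_\eps(\chi_jf)
      =\int_{(-\rho,\rho)^n}\int_{\R^r}g(u,\eps^{1/k}s)\dd\gamma(s)\dd u .
    \end{equation}
    For $\eps=0$ this is \eqref{eq:zero}. For $\eps>0$ it follows from
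    \eqref{eq:norm} and the substitution $x=\Phi(u,\eps^{1/k}s)$. Dominated
    convergence now gives $\I_\eps(\chi_jf)\to\I_0(\chi_jf)$.

    Suppose that $f$ is Lipschitz on $\sU$. Let $L\geq1$ bound $w$ and the
    Lipschitz constants of $w$ and $\Phi$. For $u\in(-\rho,\rho)^n$ and
    $t\in\R^r$,
    \begin{equation}\label{eq:lip}
    \begin{split}
      |g(u,t)-g(u,0)|
      &\leq|f(\Phi(u,0))|\,|w(u,t)-w(u,0)|\\
      &\qquad+w(u,t)\,|f(\Phi(u,t))-f(\Phi(u,0))|
      \leq L^2\|f\|_{\sU}\|t\| ,
    \end{split}
    \end{equation}
    where the second term is omitted if $(u,t)\notin\sQ$, since then
    $g(u,t)=w(u,t)=0$. Inserting this in \eqref{eq:key} yields
    \[
      |\I_\eps(\chi_jf)-\I_0(\chi_jf)|\leq K_j\|f\|_{\sU}\,\eps^{1/k},
      \qquad K_j=(2\rho)^nL^2\int_{\R^r}\|s\|\dd\gamma(s).
    \]
  \end{enumerate}
  Summing over $j$ gives the convergence, and \eqref{eq:integral} with
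  $K=K_0+\dots+K_\ell$. Finally, by \eqref{eq:key}, $\I_0(1)$ is the sum of the
  $\ell$ finite integrals $\int w(u,0)\dd u$. The integrands are continuous,
  non-negative and not all zero, since $\chi_1+\dots+\chi_\ell=1$ on $\sZ$. So
  $\I_0(1)>0$.
\end{proof}

\subsubsection{Normalization}\label{sec:normalization}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  The weight $\Psi$ is continuous and positive on the compact set $\sZ$. Hence
  $0<\I_0(\Psi)<+\infty$ by Proposition~\ref{prop:integral}, and
  $\I_\eps(\Psi)>0$ for $\eps>0$. For $\|x\|\geq R$ we have
  $\|F(x)\|^k\geq\mathtt{m}^k\|x\|^{\alpha k}$. So $\I_\eps(\Psi)$ is finite if
  $\eps<\mathtt{m}^k/C_\Psi$ or if $\Psi$ is bounded.
  \begin{enumerate}
  \item \emph{Integrability.} Put $c=C_\varphi+C_\Psi$ and
    $\eta=\mathtt{m}^k/(c+1)$, and let
    $S=N_\eta(\Psi)+N_\eta(\varphi\Psi)$. Splitting the integrals at $\|x\|=R$
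    gives
    \begin{equation}\label{eq:E}
      S\leq E(C_\varphi):=(1+C_\varphi)C_\Psi
      \Big((2R)^d\exp[cR^{\alpha k}]
      +\int_{\R^d}\exp[-\|x\|^{\alpha k}]\dd x\Big)<+\infty .
    \end{equation}

  \item \emph{The quotient.} Since $S<+\infty$, Proposition~\ref{prop:integral}
    applies to $\Psi$ and $\varphi\Psi$. It gives
    $\pi_\eps^\Psi[\varphi]\to\pi_0^\Psi[\varphi]$. It also gives $\eps_1>0$,
    independent of $\varphi$, such that $\I_\eps(\Psi)\geq\I_0(\Psi)/2$ for
    $\eps\leq\eps_1$. Now let $\varphi$ and $\Psi$ be Lipschitz on $\sU$, and
    let $0<\eps\leq\min(\eps_1,\eta/2)$. We have
    \[
      \pi_\eps^\Psi[\varphi]-\pi_0^\Psi[\varphi]
      =\frac{\I_\eps(\varphi\Psi)-\I_0(\varphi\Psi)
             -\pi_0^\Psi[\varphi]\,(\I_\eps(\Psi)-\I_0(\Psi))}{\I_\eps(\Psi)} .
    \]
    Apply \eqref{eq:integral} to both differences. Since
    $\|\varphi\Psi\|_{\sU}\leq\|\varphi\|_{\sU}\|\Psi\|_{\sU}$ and
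    $|\pi_0^\Psi[\varphi]|\leq\|\varphi\|_{\sU}$, we obtain
    \begin{equation}\label{eq:ratio}
      |\pi_\eps^\Psi[\varphi]-\pi_0^\Psi[\varphi]|
      \leq\frac{2K(2\|\Psi\|_{\sU}+S)}{\I_0(\Psi)}\,
      (1+\|\varphi\|_{\sU})\,\eps^{1/k}.
    \end{equation}
  \end{enumerate}
  By \eqref{eq:E} and \eqref{eq:ratio}, the bound \eqref{eq:main} holds with
  \[
    A(C_\varphi)=\frac{2K(2\|\Psi\|_{\sU}+E(C_\varphi))}{\I_0(\Psi)},
    \qquad
    \bar\eps(C_\varphi)
    =\min\Big(\eps_1,\frac{\mathtt{m}^k}{2(C_\varphi+C_\Psi+1)}\Big).
  \]
  These functions are positive and continuous, have the required monotonicity,
  and involve $\varphi$ only through their argument.
\end{proof}

\subsection{Proofs of Section~\ref{sec:applications}}\label{sec:proof-app}

\begin{proof}[Proof of Proposition~\ref{prop:growth}]
  Lemma~\ref{lem:chart} is local. Proposition~\ref{prop:integral} uses the
  growth of $F$ only to know that $\sZ$ is compact and that $b>0$ exists. Both
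  follow from $\liminf_{\|x\|\to\infty}\|F(x)\|>0$. As before,
  $0<\I_0(\Psi)<+\infty$, and \eqref{eq:S} gives $0<\I_\eps(\Psi)<+\infty$ for
  $0<\eps\leq\eta$. Step (b) of Section~\ref{sec:normalization} needs nothing
  more than $S<+\infty$. Hence \eqref{eq:ratio} holds, and it implies the
  claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:regularity}]
  By \eqref{eq:lip}, it is enough to obtain Lemma~\ref{lem:chart} with a
  $\mathrm{C}^1$ Lipschitz diffeomorphism $\Phi$ such that
  \begin{equation}\label{eq:w}
    |w(u,t)-w(u,0)|\leq L\|t\|
  \end{equation}
  for some $L$. If $d>p$, keep the same $G$. Its derivative is Lipschitz, so
  $\det\D\Phi=1/(\det\D G)\circ\Phi$ is Lipschitz on a small cube, and
  \eqref{eq:w} follows.

  If $d\leq p$, let $B=(\D F(0)^\top\D F(0))^{1/2}$ and use instead
  \[
    G(x)=\sigma(x)Bx,\qquad\sigma(x)=\|F(x)\|/\|Bx\|\quad(x\neq0),
    \qquad G(0)=0 .
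  \]
  Again $\|G\|=\|F\|$. The function $q(x)=\|F(x)\|^2-\|Bx\|^2$ has gradient
  $2\D F(x)^\top F(x)-2B^2x=O(\|x\|^2)$, so $q(x)=O(\|x\|^3)$. Since
  $\sigma^2=1+q/\|Bx\|^2$, the function $\sigma$ is $\mathrm{C}^1$ on a
  punctured neighborhood of $0$, with $\sigma=1+O(\|x\|)$ and
  $\nabla\sigma=O(1)$. Therefore $G$ is $\mathrm{C}^1$ near $0$, with
  $\D G(x)=B+O(\|x\|)$ and $\det B=\JF(0)$. The rest of the proof of
  Lemma~\ref{lem:chart} applies, and $w(t)-w(0)=O(\|t\|)$ near $0$. As $w$ is
  bounded, \eqref{eq:w} follows.

  For the last assertion, take $d=p=1$, $\Psi=1$ and
  $\Phi(t)=t+t|t|^\beta$. Choose $F$, smooth away from $0$ and with zero set
  $\{0,1\}$, equal to $-\Phi^{-1}(x)$ near $0$, to $x-1$ near $1$ and to $x^2$
  for large $|x|$. Then $F'$ is locally $\beta$-H\"older, and $\pi_0$ gives
  mass $1/2$ to each zero. Let $\varphi$ be bounded and Lipschitz, equal to $1$
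  near $0$ and to $0$ near $1$. We have $\Phi'(t)=1+(1+\beta)|t|^\beta$. Up to
  exponentially small terms, the substitutions $x=\Phi(t)$ and $x=1+t$ give
  \[
    \I_\eps(\varphi)=1+\kappa\,\eps^{\beta/k},\qquad\I_\eps(1-\varphi)=1,
    \qquad\text{where }\kappa=(1+\beta)\int_\R|s|^\beta\dd\gamma(s)>0 .
  \]
  Hence $\pi_\eps[\varphi]-\pi_0[\varphi]\sim\kappa\,\eps^{\beta/k}/4$, which
  is not $O(\eps^{1/k})$.
\end{proof}

\appendix

\section{Basics on calculus and integration}\label{sec:basics}

Besides Fubini's theorem and dominated convergence, the proof of
Theorem~\ref{thm:main} uses facts (a)--(d) below. Fact (e) is used only in
Corollary~\ref{cor:wass}.

\begin{enumerate}
\item \emph{Inverse function theorem.} A smooth (resp.\ $\mathrm{C}^1$) map
  from an open subset of $\R^d$ to $\R^d$ whose derivative is invertible at a
  point is a smooth (resp.\ $\mathrm{C}^1$) diffeomorphism between open
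  neighborhoods of this point and of its image.

\item \emph{Change of variables.} If $\Phi:\sQ\to\sW$ is a $\mathrm{C}^1$
  diffeomorphism between open subsets of $\R^d$ and $f$ is integrable on $\sW$,
  then $\int_{\sW}f\dd x=\int_{\sQ}(f\circ\Phi)\,|\det\D\Phi|\dd y$.

\item \emph{Area of a graph} \cite[Section~3.3]{EG}. Let
  $\mathsf{V}\subset\R^n$ be open, and let $h:\mathsf{V}\to\R^p$ be
  $\mathrm{C}^1$ and Lipschitz, with graph $\Gamma$. For $f$ continuous with
  compact support on $\Gamma$,
  \[
    \int_\Gamma f\dd\Haus^n
    =\int_{\mathsf{V}}f(u,h(u))\det(\Id+\D h(u)^\top\D h(u))^{1/2}\dd u .
  \]

\item \emph{Partition of unity} \cite[Section~1.4]{Hormander}. If open sets
  $\sW_1,\dots,\sW_\ell\subset\R^d$ cover a compact set $\sZ$, there are smooth
  functions $\chi_j\geq0$, with compact support in $\sW_j$, whose sum is at
  most $1$ everywhere and equals $1$ near $\sZ$. We set
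  $\chi_0=1-\sum_{j=1}^\ell\chi_j$.

\item \emph{Kantorovich--Rubinstein duality} \cite[Theorem~5.10]{Villani}. For
  probability measures $\mu,\nu$ on $\R^d$ with finite first moments,
  $\mathbf{W}_1(\mu,\nu)$ is the supremum of $\mu[\varphi]-\nu[\varphi]$ over
  the $1$-Lipschitz functions $\varphi$ with $\varphi(0)=0$.
\end{enumerate}

\end{document}
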